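\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\newcommand{\EDS}{\textnormal{\textsc{Edge Dominating Set}}}
\newcommand{\SAT}{\textnormal{\textsc{Satisfiability}}}

\title{\bfseries A Simple Proof that Edge Dominating Set\\ is NP-complete on Strongly Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short reduction from \SAT{} which shows that \EDS{} is NP-complete on $P_8$-free strongly chordal graphs.
It replaces both reductions of Hanaka [arXiv:2611.37170], who proved NP-completeness on $P_8$-free chordal graphs and on $P_{12}$-free strongly chordal graphs.
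A separate argument shows that the problem is polynomial-time solvable on $P_7$-free chordal graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $F$ of edges of a graph $G$ is an \emph{edge dominating set} if each edge of $G$ has an endpoint in common with some member of $F$.
The input of \EDS{} is a graph $G$ and an integer $k$, and the task is to decide whether such a set with at most $k$ edges exists.
Some smallest edge dominating set is always a maximal matching~\cite{YG80}, so the problem is also studied under the name \textsc{Minimum Maximal Matching}.

Yannakakis and Gavril~\cite{YG80} establish NP-completeness, already for subcubic graphs that are planar or bipartite.
A graph is \emph{chordal} if all its induced cycles are triangles.
Polynomial-time algorithms exist for several classes of chordal graphs, among them trees~\cite{MH77}, block graphs~\cite{HC95}, and claw-free chordal graphs~\cite{HK93}.
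The case of all chordal graphs was raised by Horton and Kilakos~\cite{HK93} and again by Manlove~\cite{Manlove}.

Hanaka~\cite{Hanaka} has recently settled this case with two reductions.
Call a graph \emph{$P_t$-free} if each of its induced paths has fewer than $t$ vertices.
His first reduction, from \textsc{Exact Cover by 3-Sets}, gives NP-completeness on $P_8$-free chordal graphs.
His second, from \textsc{3-Partition}, gives NP-completeness on $P_{12}$-free strongly chordal graphs.
He leaves open the case of $P_t$-free chordal graphs with $5\le t\le 7$.

\subsection{Our contribution}

We prove NP-completeness on strongly chordal graphs by one direct reduction from \SAT{} (Theorem~\ref{thm:hard}).
Its output is $P_8$-free (Corollary~\ref{cor:p8}).
Hence it yields all the results of~\cite{Hanaka} at once, and it lowers $P_{12}$ to $P_8$ in the strongly chordal case.

Two features make the proof short.
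First, the budget equals the number of leaves, and the neighbors of the leaves are distinct and pairwise nonadjacent.
A solution therefore consists of exactly one edge at each of these neighbors.
This observation takes the place of the counting arguments in~\cite{Hanaka}.
Second, the central clique is joined to \emph{all} literal vertices, and membership of a literal in a clause is recorded by a vertex that can be eliminated right after its leaf.
Strong chordality then comes without encoding the instance by numbers.

We also show that \EDS{} on $P_7$-free chordal graphs reduces to one maximum matching computation (Theorem~\ref{thm:easy}).
This answers Hanaka's question for $5\le t\le7$, and shows that $P_8$ cannot be replaced by a shorter path unless $\mathrm{P}=\mathrm{NP}$.
The hardness proof does not depend on this result.

\subsection{Related work}

The closest work is~\cite{Hanaka}.
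Both constructions there have a clique of elements, each with a leaf, and a seven-vertex path for each triple.
In the strongly chordal one, numerical thresholds determine which path vertices are adjacent to which elements.
We keep from that paper the plan of attaching small gadgets to one clique and of using leaves to force endpoints.
Hanaka points out a similar use of a clique with leaves by Dean et~al.~\cite{Dean}, for a different matching problem.

Joining complementary occurrences of a variable by an edge goes back, in complemented form, to Karp's reduction from \SAT{} to \textsc{Clique}~\cite{Karp}.
The restriction to three occurrences per variable is standard~\cite{Tovey}, and Yannakakis and Gavril~\cite{YG80} use such formulas for bipartite graphs.
The idea of finding an edge dominating set by fixing an independent set and covering the other vertices through a maximum matching is also known; see Srinivasan et~al.~\cite{S95}.

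Dallard, Krbezlija, and Milani\v{c}~\cite{DKM} study edge domination at a distance, and show that the distance-$1$ version is NP-complete on $P_5$-free chordal graphs.
\EDS{} is the distance-$0$ version in their terminology, so their result concerns a different problem.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
The closed neighborhood of a vertex $v$ is $N[v]$, and $G[S]$ is the subgraph induced by $S$.
An edge set \emph{covers} the endpoints of its edges.
Thus an edge set is an edge dominating set if and only if the vertices it leaves uncovered form an independent set.
This condition is easy to test, so \EDS{} belongs to NP.

Suppose that the vertices of a graph are deleted one at a time in some order.
The order is a \emph{strong elimination ordering} if the following holds in the remaining graph whenever a vertex $v$ is about to be deleted:
\begin{equation}\label{eq:seo}
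 N[a]\subseteq N[b]\qquad\text{for all $a,b\in N[v]$ such that $a$ comes before $b$.}
\end{equation}
The \emph{strongly chordal} graphs are the graphs that have such an ordering, and all of them are chordal~\cite{Farber83}.

\SAT{} for formulas in conjunctive normal form is NP-complete~\cite{Karp}, and it stays so when each variable occurs at most three times~\cite{Tovey}.
To see the latter, replace the occurrences of a variable that occurs $r>3$ times by new variables $z_1,\ldots,z_r$, and make them equal by adding the clauses $(\neg z_1\vee z_2),(\neg z_2\vee z_3),\ldots,(\neg z_r\vee z_1)$.

\section{NP-completeness on strongly chordal graphs}\label{sec:hard}

This section presents the reduction and then bounds the induced paths of the resulting graph.

\begin{theorem}\label{thm:hard}
\EDS{} is NP-complete on strongly chordal graphs, and hence on chordal graphs.
\end{theorem}

\begin{proof}
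Let $\varphi=C_1\wedge\cdots\wedge C_m$ be a formula in which each variable occurs at most three times.
We may assume $m\ge2$.
List all occurrences of literals in $\varphi$ as $\ell_1,\ldots,\ell_k$, and let $C_{c(i)}$ be the clause that contains the occurrence $\ell_i$.

The graph $G$ has a vertex $x_j$ for each clause $C_j$, and three vertices $u_i,w_i,y_i$ for each occurrence $\ell_i$.
Denote the four sets of vertices by $X$, $U$, $W$, and $Y$.
The edges are as follows (see Figure~\ref{fig:gadget}).
\begin{itemize}
\item Each vertex of $X$ is adjacent to all other vertices of $X\cup U$.
\item The vertices $u_i$ and $u_h$ are adjacent if $\ell_i$ is the negation of $\ell_h$.
\item Each $w_i$ is adjacent to $u_i$, to $x_{c(i)}$, and to the leaf $y_i$.
\end{itemize}
The construction takes polynomial time.
Every edge of $G[U]$ joins a positive and a negative occurrence of the same variable, so each component of $G[U]$ is a path with at most three vertices.

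\begin{figure}[tbp]
\centering
\begin{tikzpicture}[
  v/.style={circle,draw,fill=white,minimum size=7mm,inner sep=0pt,font=\small},
  sel/.style={blue!65!black,line width=2.2pt}]
\foreach \i/\j/\p in {1/p/0,2/q/3.8,3/s/7.6}{
  \node[v] (x\i) at (\p,2.2) {$x_{\j}$};
  \node[v] (u\i) at (\p,0) {$u_{\i}$};
  \node[v] (w\i) at (\p+1.1,1.1) {$w_{\i}$};
  \node[v] (y\i) at (\p+2.4,1.1) {$y_{\i}$};
  \draw (x\i)--(u\i) (x\i)--(w\i) (u\i)--(w\i) (w\i)--(y\i);
}
\draw (u1)--(u2) (u2)--(u3) (x1)--(x2) (x2)--(x3);
\draw (x1) to[bend left=17] (x3);
\draw[sel] (w1)--(x1) (w2)--(u2) (w3)--(x3);
\node at (0,-.7) {$z$};
\node at (3.8,-.7) {$\neg z$};
\node at (7.6,-.7) {$z$};
\end{tikzpicture}
\caption{A variable $z$ that occurs positively in $C_p$ and $C_s$ and negatively in $C_q$. The thick edges are chosen when $z$ is true. All edges between $X$ and $U$ are present, but only the vertical ones are drawn.}
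\label{fig:gadget}
\end{figure}

\begin{claim}
$G$ has a strong elimination ordering.
\end{claim}
\begin{claimproof}
Delete $Y$, then $W$, then each path of $G[U]$ from one end to the other, and finally $X$.
We check~\eqref{eq:seo} for the next vertex $v$, taking neighborhoods in the remaining graph.
If $v=y_i$, then $N[y_i]=\{y_i,w_i\}\subseteq N[w_i]$.
If $v=w_i$, then
\[
 N[w_i]=\{w_i,u_i,x_{c(i)}\}\subseteq N[u_i]\subseteq X\cup U\cup\{w_i\}\subseteq N[x_{c(i)}].
\]
If $v\in U\cup X$, then~\eqref{eq:seo} holds for $b\in X$, since $N[b]$ contains all remaining vertices.
The only other case is that $a=v\in U$ and $b$ is its successor on its path, and then $N[a]=\{a,b\}\cup X\subseteq N[b]$.
\end{claimproof}

\begin{claim}
$\varphi$ is satisfiable if and only if $G$ has an edge dominating set with at most $k$ edges.
\end{claim}
\begin{claimproof}
Given a satisfying assignment, choose the edge $\{w_i,x_{c(i)}\}$ if $\ell_i$ is true, and the edge $\{w_i,u_i\}$ if $\ell_i$ is false.
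These $k$ edges cover $W$, and they cover $X$ because every clause has a true literal.
The uncovered vertices are the leaves $y_i$ and the vertices $u_i$ with $\ell_i$ true.
They form an independent set, as two true literals are never complementary.

For the other direction, let $F$ be an edge dominating set with $|F|\le k$.
It covers each $w_i$, since it dominates the pendant edge $\{w_i,y_i\}$.
As $W$ is an independent set of size $k$, the set $F$ consists of exactly one edge at each $w_i$ and nothing else.
Call $\ell_i$ \emph{selected} if this edge is $\{w_i,x_{c(i)}\}$.
Then $x_j$ is covered precisely when $C_j$ contains a selected occurrence.
Moreover, if $\ell_i$ is selected, then $u_i$ is uncovered, because $w_i$ is its only neighbor in $W$.

Since $F$ dominates $\{x_1,x_2\}$, some $\ell_i$ is selected.
The vertex $u_i$ is uncovered and adjacent to all of $X$, so all of $X$ is covered.
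Hence every clause contains a selected occurrence.
No two selected occurrences are complementary, since uncovered vertices are nonadjacent.
We can therefore make all of them true, and this satisfies $\varphi$.
\end{claimproof}

The two claims prove the theorem.
\end{proof}

\begin{corollary}\label{cor:p8}
\EDS{} is NP-complete on $P_8$-free strongly chordal graphs.
\end{corollary}
\begin{proof}
Take an induced path in the graph $G$ above.
Vertices of $Y$ can only be its ends; remove them.
The two neighbors of $w_i$ outside $Y$ are adjacent, so vertices of $W$ can only be ends of what is left; remove them too.
We have removed at most four vertices, and the rest is an induced path in $G[X\cup U]$.
It either has a vertex of $X$, which is adjacent to all its other vertices, or lies in $G[U]$.
In both cases it has at most three vertices, so the original path has at most seven.
\end{proof}

\section{Polynomial-time solvability on \texorpdfstring{$P_7$}{P7}-free chordal graphs}\label{sec:easy}

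This section shows that the path in Corollary~\ref{cor:p8} is as short as possible, unless $\mathrm{P}=\mathrm{NP}$.
Let $\gamma'(G)$ be the minimum size of an edge dominating set of $G$, and let $\nu(G)$ be the maximum size of a matching.
We use two classical facts: $G$ has a maximal matching of size $\gamma'(G)$~\cite{YG80}, and $\nu(G)$ is computable in polynomial time~\cite{Edmonds}.

\begin{theorem}\label{thm:easy}
\EDS{} can be solved in polynomial time on $P_7$-free chordal graphs.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a $P_7$-free chordal graph.
We may assume that it has no isolated vertices.
Let $D$ be the set of vertices $v$ for which no vertex $u$ satisfies $N[u]\subsetneq N[v]$.

\begin{claim}\label{claim:cliques}
Each component of $G[D]$ is a clique.
\end{claim}
\begin{claimproof}
Suppose that $pab$ is an induced path of $G$ with $a\in D$.
Then $p\in N[a]\setminus N[b]$, so $N[b]\not\subseteq N[a]$ by the definition of $D$.
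Hence there is a vertex $q$ such that $abq$ is an induced path.

If the claim fails, then $G[D]$ has an induced path $v_3v_4v_5$.
Applying the observation twice in each direction gives a walk $v_1\cdots v_7$ in which any three consecutive vertices form an induced path.
The whole walk is not an induced path, so $v_j\in N[v_i]$ for some $j\ge i+2$.
Choose such a pair with $j-i$ smallest.
Then $j-i\ge3$, and $v_j\ne v_i$, since otherwise $v_{j-1}\in N[v_i]$.
Thus $v_i\cdots v_j$ is an induced cycle with at least four vertices, a contradiction.
\end{claimproof}

Form $G^+$ from $G$ by adding, for each component of $G[D]$, a new vertex whose neighbors are the vertices of that component.

\begin{claim}\label{claim:formula}
$\gamma'(G)=|V|-\nu(G^+)$.
\end{claim}
\begin{claimproof}
Take a maximum matching of $G^+$.
Let $M$ be the set of its edges that lie in $G$, and let $I$ be the set of vertices that it matches to new vertices.
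The vertices of $I$ lie in different components of $G[D]$, so $I$ is independent.
Add to $M$ one edge of $G$ at each of the $|V|-2|M|-|I|$ unmatched vertices of $V$.
The result covers $V\setminus I$, and hence $\gamma'(G)\le|V|-|M|-|I|=|V|-\nu(G^+)$.

For the reverse inequality, choose a maximal matching $M$ of $G$ of size $\gamma'(G)$ whose set $I$ of uncovered vertices has the smallest possible degree sum.
Suppose that $v\in I$ and $N[u]\subsetneq N[v]$.
Then $u$ is a neighbor of $v$, so $M$ contains an edge $\{u,u'\}$, and $u'$ is also a neighbor of $v$.
Replace $\{u,u'\}$ by $\{v,u'\}$.
The uncovered set becomes $(I\setminus\{v\})\cup\{u\}$.
It is independent because $N[u]\subseteq N[v]$, and its degree sum is smaller, contrary to the choice of $M$.
Hence $I\subseteq D$.
By Claim~\ref{claim:cliques}, the vertices of $I$ lie in different components of $G[D]$, so they can be matched to distinct new vertices.
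This gives $\nu(G^+)\ge|M|+|I|=|V|-\gamma'(G)$.
\end{claimproof}

Both $G^+$ and $\nu(G^+)$ can be computed in polynomial time, so Claim~\ref{claim:formula} proves the theorem.
\end{proof}

\subsection*{Disclosure of Generative AI Use}

The proofs and the text of this paper were produced by Claude (Anthropic).

\end{document}
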